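\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sB}{\mathscr B}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbf 1}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
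\newcommand{\Ad}{\operatorname{Ad}}

\title{Automatic Continuity for Paired $E_0$--Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We strengthen both main results of Skeide's \emph{Paired $E_0$--semigroups}.

1) Let $\cB$ have separable predual. Strongly continuous $E_0$--semigroups on $\cB$ and $\cB'$ admit a strongly continuous pairing if and only if their product systems are commutants of each other \emph{algebraically}, even modulo a multiplier. For a factor, every pairing is strongly continuous. Without separability this fails, and we determine the condition that has to be added.

2) The intertwiner system of \emph{every} strongly continuous endomorphism semigroup, faithful and unital or not, has enough strongly continuous sections.

We also show that every strongly continuous product system has a strongly continuous commutant, answer Skeide's three questions on a symmetric theory, and extend Liebscher's uniqueness theorem from Hilbert spaces to von Neumann correspondences.
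\end{abstract}

\tableofcontents

\section{Introduction}

We fix a von Neumann algebra $\cB\subset\sB(G)$ containing $\id_G$, with commutant $\cB'$. An \emph{$E$--semigroup} on $\cB$ is a semigroup $(\vt_t)_{t\in\R_+}$ of normal $*$--endomorphisms with $\vt_0=\id$. It is an \emph{$E_0$--semigroup} if all $\vt_t$ are unital, and it is \emph{strongly continuous} if all maps $t\mapsto\vt_t(b)$ are. Continuity in $t$ is assumed only where stated.

Powers and Robinson \cite{PR89} introduced the pairing of two $E_0$--semigroups as past and future of one automorphism group. Arveson \cite[Theorem 3.5.5]{Arv03} characterized it for type I factors in terms of product systems. Skeide \cite{Ske23} treated general von Neumann algebras, and the first half of the following definition is his.

\begin{defi}
A \emph{pairing} of $E_0$--semigroups $\vt$ on $\cB$ and $\vt'$ on $\cB'$ is a one-parameter automorphism group $\alpha$ of $\sB(G)$ with $\alpha_{-t}|\cB=\vt_t$ and $\alpha_t|\cB'=\vt'_t$ for $t\ge0$.

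Write $\alpha_t=\Ad U_t$ with unitaries $U_t$, so that $U_sU_t\in\T U_{s+t}$. We say $\alpha$ has \emph{separable orbits} if $\{U_tg\colon t\in\R\}$ spans a separable subspace for each $g\in G$.
\end{defi}

The \emph{product system} of $\vt$ consists of the right modules $E_t=\cB$ with left action through $\vt_t$ and product $x_s\odot y_t\mapsto\vt_t(x_s)y_t$. Its commutant is the \emph{intertwiner system}
\begin{equation}\label{inter}
E'_t=\{x'\in\sB(G)\colon\vt_t(b)x'=x'b\ \ (b\in\cB)\}
\end{equation}
under operator multiplication. The product systems of $\vt$ and $\vt'$ are \emph{commutants of each other} if the first is isomorphic to the intertwiner system of $\vt'$. They are so \emph{modulo a multiplier} if the isomorphism respects products only up to scalars $m(s,t)\in\T$. Skeide proves the following \cite[Theorems 1.2, 1.4 and 3.1]{Ske23}.
\begin{itemize}
\item[(S1)] Strongly continuous $\vt,\vt'$ have a strongly continuous pairing if and only if their strongly continuous product systems are strongly continuous commutants of each other.
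\item[(S2)] $\vt,\vt'$ have a pairing if and only if their product systems are commutants of each other modulo a multiplier.
\item[(S3)] $\vt,\vt'$ have a pairing implemented by a unitary group if and only if their product systems are commutants of each other.
\end{itemize}
His main theorem, (S1), requires an isomorphism that respects the continuous structures. Our main result says that in the separable case this requirement can be dropped. No measurability is put in its place.

\begin{thm}\label{main}
Suppose $\cB$ or $\cB'$ has separable predual. For strongly continuous $E_0$--semigroups $\vt$ on $\cB$ and $\vt'$ on $\cB'$ the following are equivalent.
\begin{enumerate}
\item They have a strongly continuous pairing.
\item They have a pairing.
\item Their product systems are, algebraically, commutants of each other.
\item Their product systems are, algebraically, commutants of each other modulo a multiplier.
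\item Their product systems are strongly continuous commutants of each other.
\end{enumerate}
If, in addition, $\cB$ is a factor, then every pairing of $\vt$ and $\vt'$ is strongly continuous.
\end{thm}

One would like to have this for all $\cB$. That is false, and the next theorem gives the exact replacement.

\begin{thm}\label{general}
Let $\cB$ be arbitrary, and let $\vt$ and $\vt'$ be strongly continuous $E_0$--semigroups on $\cB$ and $\cB'$. They have a strongly continuous pairing if and only if they have a pairing with separable orbits. In fact, if $\Ad U_t$ is a pairing with separable orbits, then there are unitaries $z_t\in\cB\cap\cB'$ such that $(z_tU_t)_{t\in\R}$ is a strongly continuous unitary group that implements a pairing.

The condition on the orbits cannot be omitted, even for a $\mathrm{II}_1$ factor in standard form.
\end{thm}

The second main result of \cite{Ske23}, Theorem 1.3 there, says that the intertwiner system of a \emph{faithful} strongly continuous $E_0$--semigroup has enough strongly continuous sections. (For $\cB=\sB(G)$ and $t>0$ see Arveson \cite[Lemma 2.3]{Arv89}.) Its proof rests on the existence of right dilations \cite{Ske16}, and the nonfaithful case is left open in \cite[Remark 1.5]{Ske23}. We settle the general case by an explicit formula.

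\begin{thm}\label{sections}
Let $\vt$ be any strongly continuous $E$--semigroup on $\cB$, and define $E'_t$ by \eqref{inter}. For each $s\ge0$ and $x'\in E'_s$ there are $x'_t\in E'_t$ $(t\ge0)$ with $x'_s=x'$ and $\|x'_t\|\le\|x'\|$, such that $t\mapsto x'_t$ and $t\mapsto x_t'^*$ are strongly continuous.
\end{thm}

The same remark expresses the expectation that strongly continuous commutants exist for product systems that are neither faithful nor strongly full. In \cite[Section 6]{Ske23} a wider notion of continuity is proposed, and three questions about it are posed. The \emph{continuous embedded product systems} of Definition \ref{embdef} cover both that notion and the one of \cite{Ske16}.

\begin{thm}\label{commutant}
The commutant of a continuous embedded product system is continuous. Both are strongly continuous product systems in the sense of \cite{Ske16}, with unchanged continuous sections. In particular, every strongly continuous product system has a strongly continuous commutant.
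\end{thm}

The three questions are answered in Corollary \ref{questions} and Example \ref{noprod}. Finally, the continuous structure of a separable product system is determined by its algebraic structure.

\begin{thm}\label{unique}
Let $E^\odot$ and $F^\odot$ be strongly continuous product systems over $\cB$ such that all Hilbert spaces $E_t\odot G$ are separable. Let $u_t\colon E_t\to F_t$ be an algebraic isomorphism. Then there is a one-parameter group of unitaries $z_t\in\cB\cap\cB'$, satisfying $z_tx=xz_t$ for all $x\in E_s$ and $s\ge0$, such that the maps $x\mapsto u_t(z_tx)$ form an isomorphism of strongly continuous product systems.
\end{thm}

\begin{rem}
For $\cB=\mathbb C$, Theorem \ref{unique} corresponds to Liebscher's theorem \cite{Lie09} that the measurable structure of an Arveson system is unique up to isomorphism. Together with Arveson's theorem, this gives the equivalence of (1) and (3) in Theorem \ref{main} for type I factors on separable spaces. The other precedent is the theorem of Kallman \cite{Kal71} and Moore \cite{Moo76} on groups of inner automorphisms, which we use.

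The idea that continuity of an automorphism group passes from a dense subalgebra to its weak closure goes back to Aarnes \cite{Aar68} and Kallman \cite{Kal69}; see also Sait\^o \cite{Sai76}. For factors on separable spaces, our argument amounts to combining this idea with Lemma \ref{both}. The use of direct integrals for Theorems \ref{sections} and \ref{commutant} was suggested in \cite[Remark 1.5]{Ske23}.
\end{rem}

\begin{rem}
Sawada \cite{Saw19} states a classification of $E_0$--semigroups on $\sigma$--finite algebras, up to strongly continuous cocycles, by product systems without measurable structure. Example \ref{weyl} shows that, for purely algebraic isomorphisms, such a statement needs more than $\sigma$--finiteness. Theorem \ref{cocycle} supplies the passage from algebraic to continuous cocycles when the predual is separable.
\end{rem}

\medskip\noindent
\textbf{Notation and conventions.}
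$[X]$ denotes the closed linear span of $X$, and $\Ad U=U\bullet U^*$. For von Neumann correspondences and product systems we follow \cite[Section 4]{Ske23}. A strongly continuous operator function on $\R_+$ is locally bounded, by uniform boundedness.

We use two standard facts on normal representations \cite{Dix81}. First, if $\pi$ is a faithful normal representation of $\cB$ on $K$, then after replacing $\pi$ by a suitable multiple there is an isometry $\xi\colon G\to K$ with $\pi(b)\xi=\xi b$. A countable multiple suffices if $G$ is separable. Second, the countably infinite multiples of two faithful normal unital representations on separable spaces are unitarily equivalent.

\section{Discontinuous unitary groups}

We need the following known results.
\begin{itemize}
\item[(F1)] A continuous surjective homomorphism between Polish groups is open \cite[Section 1.2]{BK96}.
\item[(F2)] A strongly continuous one-parameter group of inner automorphisms of a von Neumann algebra $\cN$ on a separable Hilbert space is implemented by a strongly continuous unitary group in $\cN$ \cite{Kal71,Moo76}.
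\item[(F3)] Let $\alpha$ be a strongly continuous one-parameter automorphism group of such an $\cN$. Suppose $L^\infty(\R/\Z)$, with the translation action, embeds equivariantly as a von Neumann subalgebra of the center of $\cN$. Then $(\cN,\alpha)$ is induced from $\Z$ \cite[Section 10]{Tak73}. That is, for some von Neumann algebra $\cM$ with an automorphism $\beta$, it is isomorphic to
\[
\widetilde\cM=\{F\in L^\infty(\R)\mathbin{\bar\otimes}\cM\colon F(r+1)=\beta^{-1}(F(r))\text{ a.e.}\}
\]
with the translation action.
\item[(F4)] A von Neumann algebra is of type I if and only if it is isomorphic to one with abelian commutant. Every isomorphism between von Neumann algebras with abelian commutants is spatial \cite[Part III, Chapter 3]{Dix81}.
\end{itemize}

\begin{prop}\label{core}
Let $(U_t)_{t\in\R}$ be unitaries on a separable Hilbert space $H$ with $U_sU_t\in\T U_{s+t}$. Let $\cK$ be the set of unitaries that are strong limits of sequences $\lambda_nU_{t_n}$ with $\lambda_n\in\T$ and $t_n\to0$. If the elements of $\cK$ commute, then there are unitaries $z_t\in\cK''$ such that $(z_tU_t)_{t\in\R}$ is a strongly continuous unitary group.
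\end{prop}

\begin{proof}
The unitary group $\mathcal U(H)$ is Polish in the strong topology. Let $P$ be the closure of the subgroup $\{(t,\lambda U_t)\colon t\in\R,\lambda\in\T\}$ of $\R\times\mathcal U(H)$. The projection $P\to\R$ is surjective with kernel $\{0\}\times\cK$. Since this kernel is normal, $\alpha_t=\Ad U_t$ preserves the abelian algebra $\cA=\cK''$ and its commutant $\cN=\cA'$. Note that $\cA$ is the center of $\cN$.

Let $t_n\to t$. By (F1) the projection is open, so there are $k_n\in\cK$ with $k_nU_{t_n}\to U_t$. For $a\in\cN$ we get
\[
\alpha_{t_n}(a)=\Ad(k_nU_{t_n})(a)\longrightarrow\alpha_t(a)
\]
strongly. So $\alpha$ is strongly continuous on $\cN$. It now suffices to implement $\alpha|\cN$ by a strongly continuous unitary group $V$ on $H$, because then $z_t=V_tU_t^*\in\cN'=\cA$.

Commutators in $P$ lie in $\{0\}\times\T\U$, since this holds on a dense subgroup. Hence each $W\in\cK$ satisfies $\alpha_t(W)=\chi_W(t)W$ for a character $\chi_W$ of $\R$. This character is continuous because $W\in\cN$.

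\emph{Case 1: all $\chi_W$ are trivial.} Then $U_t\in\cN$, and (F2) gives $V$.

\emph{Case 2: some $\chi_W$ is nontrivial.} After rescaling time we have $\alpha_t(W)=e^{-2\pi it}W$. The class of null sets of the spectral measure of $W$ is rotation invariant, so it is the class of Lebesgue null sets. Thus $f\mapsto f(W)$ is an equivariant embedding of $L^\infty(\T)=L^\infty(\R/\Z)$ into $\cA$. By (F3), $\cN\cong\widetilde\cM$ equivariantly.

Since $\cN\cong L^\infty[0,1)\mathbin{\bar\otimes}\cM$ is of type I with separable predual, so is $\cM$. Represent $\cM$ with abelian commutant on a separable space $L$. By (F4), $\beta=\Ad R$ for a unitary $R$ on $L$. Let $\widetilde L$ be the Hilbert space of measurable functions $f\colon\R\to L$ with $f(r+1)=R^*f(r)$ and $\int_0^1\|f(r)\|^2dr<\infty$. The algebra $\widetilde\cM$ acts pointwise on $\widetilde L$, with abelian commutant $L^\infty[0,1)\mathbin{\bar\otimes}\cM'$. The translations of $\widetilde L$ form a strongly continuous unitary group that implements the translations of $\widetilde\cM$. By (F4), the isomorphism $\cN\cong\widetilde\cM$ is spatial. Carrying the translations over to $H$ gives $V$.
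\end{proof}

The following version for semigroups is used only in Section \ref{uniqueSEC}.

\begin{cor}\label{contr}
Let $(T_t)_{t\ge0}$ be a semigroup of contractions on a separable Hilbert space $L$ with $T_0=\U$. Suppose $\|T_th\|\to\|h\|$ and $\|T_t^*h\|\to\|h\|$ as $t\to0$, for all $h\in L$. Let $\cA$ be the von Neumann algebra generated by the unitaries that are strong limits of sequences $T_{t_n}$ with $t_n\to0$. Then there is a one-parameter group of unitaries $z_t\in\cA$, commuting with all $T_s$, such that $t\mapsto z_tT_t$ is strongly continuous.
\end{cor}

\begin{proof}
Put $T_{-t}=T_t^*$. The function $T$ is positive definite on the discrete group $\R$ (Mlak \cite{Mla66}). Indeed, for $t_1>\dots>t_n$ and $h_j\in L$, put $k_1=h_1$ and $k_{j+1}=T_{t_j-t_{j+1}}k_j+h_{j+1}$. Induction on $n$ gives
\[
\sum_{i,j}\langle h_j,T_{t_i-t_j}h_i\rangle
=\|k_n\|^2+\sum_{j<n}\bigl(\|k_j\|^2-\|T_{t_j-t_{j+1}}k_j\|^2\bigr)\ge0 .
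\]
By \cite[Theorem I.7.1]{SF70} there is a unitary group $U$ on a space $H=[\bigcup_tU_tL]\supset L$ with $T_t=qU_t|L$, where $q$ is the projection onto $L$. For $h\in L$,
\begin{equation}\label{leak}
\|(\U-q)U_th\|^2=\|h\|^2-\|T_th\|^2\longrightarrow0\qquad(t\to0).
\end{equation}
So the distance from $U_th$ to $U_rL$ tends to $0$ as $r\to t$ through the rationals. Hence $H$ is separable.

Since the $U_t$ commute, Proposition \ref{core} applies, and $\cK''$ commutes with $U$. The unitaries $\hat z_t\in\cK''$ that it provides therefore form a group. Let $W=\lim\lambda_nU_{t_n}\in\cK$. By \eqref{leak}, $W$ and $W^*$ leave $L$ invariant. Pass to a subsequence along which $\lambda_n$ converges and $t_n$ does not change sign. This shows that $W|L$ or $W^*|L$ is a scalar multiple of a generator of $\cA$. Thus $\cK''$ commutes with $q$, and $\cK''|L\subset\cA$. The restrictions $z_t=\hat z_t|L$ have the required properties, because $z_tT_t=q\hat z_tU_t|L$.
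\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}

Let $\alpha_t=\Ad U_t$ be any pairing of the strongly continuous semigroups $\vt$ and $\vt'$. Let $\cC$ be the set of $a\in\sB(G)$ for which $t\mapsto\alpha_t(a)$ and $t\mapsto\alpha_t(a^*)$ are strongly continuous on $\R$. This is a unital $\alpha$--invariant $*$--algebra.

\begin{lem}\label{both}
$\cC$ contains $\cB$ and $\cB'$. Consequently, $\cD:=\cC'\subset\cB\cap\cB'$.
\end{lem}

\begin{proof}
For $|t|\le T$ we have $\alpha_t(b)=\alpha_T(\vt_{T-t}(b))$ and $\alpha_t(b')=\alpha_{-T}(\vt'_{T+t}(b'))$.
\end{proof}

\begin{lem}\label{orbits}
If $\cB$ or $\cB'$ has separable predual, or if $\alpha$ is strongly continuous, then $\alpha$ has separable orbits.
\end{lem}

\begin{proof}
Let $g\in G$. Suppose $\cB$ has separable predual, so that it is countably generated. The smallest closed subspace that contains $g$ and is invariant under $\cB$ and all $U_r$ with $r$ rational is then separable. Its projection $p$ lies in $\cB'\subset\cC$, and $\alpha_r(p)=p$ for rational $r$. Hence $\alpha_t(p)=p$ for all $t$, and the orbit of $g$ lies in $pG$. The case of $\cB'$ is symmetric. If $\alpha$ is strongly continuous, then $\cC=\sB(G)$, and the same argument applies to $[U_rg\colon r\text{ rational}]$.
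\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Necessity is contained in Lemma \ref{orbits}, and the last assertion is Example \ref{weyl}. So suppose $\alpha$ has separable orbits.

Choose a maximal family of nonzero separable closed subspaces $G_j$, each invariant under all $U_t$, such that the spaces $[\cC G_j]$ are mutually orthogonal. These spaces reduce $\cC$ and all $U_t$, and so does the orthogonal complement of their sum. By maximality and separability of the orbits, that complement is zero. Thus the projections $p_j$ onto $[\cC G_j]$ lie in $\cD$ and sum to $\U$.

Fix $j$, and let $\cD_j$ consist of the elements of $\cD p_j$ that commute with the projection onto $G_j$. Restriction to $G_j$ is a normal representation of $\cD_j$. It is faithful, because $dG_j=0$ implies $d\,\cC G_j=0$. Its range is an abelian von Neumann algebra.

We claim that this range contains the set $\cK$ of Proposition \ref{core} for the family $U_t|G_j$. Let $t_n\to0$, and let $\lambda_nU_{t_n}|G_j$ converge strongly to a unitary $W$ on $G_j$. For $a\in\cC$ and $g\in G_j$,
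\[
\lambda_nU_{t_n}ag=\alpha_{t_n}(a)\lambda_nU_{t_n}g\longrightarrow aWg .
\]
So $ag\mapsto aWg$ extends to a unitary on $p_jG$. It commutes with $\cC$ and maps $G_j$ onto $G_j$. Hence it is an element of $\cD_j$ that restricts to $W$, as claimed.

Proposition \ref{core} now gives unitaries $z_{t,j}\in\cD_j$ such that $z_{t,j}U_t|G_j$ is a strongly continuous group. Put $z_t=\sum_jz_{t,j}\in\cD$ and $V_t=z_tU_t$. Then
\[
V_tag=\alpha_t(a)V_tg\qquad(a\in\cC,\ g\in G_j).
\]
This gives the group law and strong continuity of $V$ on a total subset of $G$, hence on $G$. Finally, $\Ad V_t$ agrees with $\alpha_t$ on $\cC\supset\cB\cup\cB'$, so it is a pairing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (S1) and (S2) we have (1)$\Leftrightarrow$(5) and (2)$\Leftrightarrow$(4). The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are trivial. Assume (2). By Lemma \ref{orbits} and Theorem \ref{general}, some pairing is implemented by a strongly continuous unitary group. This gives (1), and by (S3) it gives (3). For a factor the $z_t$ are scalars, so the given pairing is itself strongly continuous.
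\end{proof}

\section{Intertwiner sections: Proof of Theorem \ref{sections}}\label{secSEC}

Let $\vt$ be a strongly continuous $E$--semigroup on $\cB$. We use its regular covariant representation. On $L^2(\R_+,G)$ put
\[
(\Pi(b)f)(r)=\vt_r(b)f(r),
\]
and let $S_t$ be the right shift by $t$. Both $S_t$ and $S_t^*$ are strongly continuous in $t$, and $S_t^*S_t=\U$. Since $(S_t^*f)(r)=f(r+t)$, the semigroup law gives
\begin{equation}\label{cov}
S_t^*\Pi(b)=\Pi(\vt_t(b))S_t^*,\qquad \Pi(b)S_t=S_t\Pi(\vt_t(b)).
\end{equation}
The representation $\Pi$ is faithful even if the $\vt_t$ are not, because $\vt_r(b)\to b$ as $r\to0$. It is also normal. Indeed, if $b_i\uparrow b$ and $f$ is continuous with compact support, then $\langle f(r),\vt_r(b_i)f(r)\rangle$ converges uniformly to $\langle f(r),\vt_r(b)f(r)\rangle$ by Dini's theorem.

\begin{proof}[Proof of Theorem \ref{sections}]
Replace $(\Pi,S)$ by a multiple for which there is an isometry $\xi$ from $G$ with $\Pi(b)\xi=\xi b$. By \eqref{cov}, the isometries $W_t=S_t\xi$ satisfy $\Pi(b)W_t=W_t\vt_t(b)$. Given $x'\in E'_s$, put
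\[
x'_t=W_t^*W_sx' .
\]
Then
\[
\vt_t(b)x'_t=W_t^*\Pi(b)W_sx'=W_t^*W_s\vt_s(b)x'=x'_tb ,
\]
so $x'_t\in E'_t$. Also $x'_s=x'$ and $\|x'_t\|\le\|x'\|$. Strong continuity of $x'_t$ and $x_t'^*$ follows from that of $S_t^*$ and $S_t$.
\end{proof}

\section{The symmetric theory: Proof of Theorem \ref{commutant}}\label{symSEC}

Let $H_t$ $(t\ge0)$ be closed subspaces of a Hilbert space $H$. Suppose each $H_t$ carries commuting normal unital representations $\rho_t$ of $\cB$ and $\rho'_t$ of $\cB'$, and that $(H_0,\rho_0,\rho'_0)$ is identified with $(G,\id,\id)$. Put
\begin{align*}
E_t&=\{x\in\sB(G,H_t)\colon\rho'_t(b')x=xb'\ \ (b'\in\cB')\},\\
E'_t&=\{x'\in\sB(G,H_t)\colon\rho_t(b)x'=x'b\ \ (b\in\cB)\}.
\end{align*}
With the left actions $\rho_t$ and $\rho'_t$, these are a von Neumann $\cB$--correspondence and its commutant, and $[E_tG]=H_t=[E'_tG]$.

\begin{defi}\label{embdef}
An \emph{embedded product system} is such a family $E^\odot=(E_t)$ together with a product system structure. A section $(x_t)$ is \emph{continuous} if $t\mapsto x_tg\in H$ is continuous for all $g\in G$. The system is \emph{continuous} if:
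\begin{itemize}
\item[(C1)] every element of every $E_s$ lies on a continuous section;
\item[(C2)] $(s,t)\mapsto(x_sy_t)g$ is jointly continuous for all continuous sections $(x_t),(y_t)$ and all $g\in G$.
\end{itemize}
\end{defi}

A \emph{strongly continuous product system} in the sense of \cite[Chapter 12]{Ske16} is the special case in which the $E_t$ are embedded as right modules into one von Neumann module $\widehat E$, and $H=\widehat E\odot G$. The setting of \cite[Section 6]{Ske23} is the special case in which $\rho_t$ and $\rho'_t$, extended by zero to $H$, are pointwise strongly continuous in $t$. (We read continuity of the product there as joint continuity, as in \cite{Ske16}.)

We recall the algebraic commutant from \cite[Section 4]{Ske23}. An element $x\in E_s$ acts from $H_t$ to $H_{s+t}$ by $x\cdot(yg)=(xy)g$, and
\begin{equation}\label{dot}
\langle x\cdot h,\hat x\cdot\hat h\rangle=\langle h,\rho_t(x^*\hat x)\hat h\rangle .
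\end{equation}
An element $x'\in E'_t$ acts from $H_s$ to $H_{s+t}$, with norm at most $\|x'\|$, by
\begin{equation}\label{flip}
x'\cdot(yg)=y\cdot(x'g)\qquad(y\in E_s,\ g\in G).
\end{equation}
The product of the commutant $E'^\odot$ is given by $(x'y')g=x'\cdot(y'g)$. Since \eqref{flip} is symmetric, the commutant of $E'^\odot$ is $E^\odot$.

From now on $E^\odot$ is continuous. A \emph{field} is a family $h_t\in H_t$. It is \emph{continuous} if it is so as a map into $H$. It is \emph{elementary} if it is a finite sum of fields $(x_tg)$ with $(x_t)$ a continuous section. By (C1), the values of the elementary fields are dense in each $H_t$.

\begin{lem}\label{fields}
\begin{enumerate}
\item Let $W_t\colon H_t\to K$ be isometries into a Hilbert space such that $t\mapsto W_te_t$ is continuous for all elementary fields $e$. Then a field $h$ is continuous if and only if $t\mapsto W_th_t$ is.
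\item For a continuous section $x$ and a continuous field $h$, the map $(s,t)\mapsto x_s\cdot h_t$ is continuous.
\end{enumerate}
\end{lem}

\begin{proof}
Given $t_0$ and $\ve>0$, choose an elementary $e$ with $\|h_{t_0}-e_{t_0}\|<\ve$. If $h$ or $Wh$ is continuous, then $\|h_t-e_t\|=\|W_th_t-W_te_t\|<\ve$ near $t_0$. As $\ve$ is arbitrary, both are continuous at $t_0$. This proves (1). For elementary $h$, (2) is (C2). The general case follows by the same approximation, since $\|x_s\cdot(h_t-e_t)\|\le\|x_s\|\,\|h_t-e_t\|$.
\end{proof}

The next lemma replaces the right dilation used in \cite{Ske23}, which exists only for faithful systems.

\begin{lem}\label{regular}
There are a Hilbert space $K$ and linear maps $\eta_t\colon E_t\to\sB(K)$ with the following properties.
\begin{enumerate}
\item $\pi:=\eta_0$ is a faithful normal unital representation of $\cB$, and
\[
\eta_s(x)\eta_t(y)=\eta_{s+t}(xy),\qquad\eta_t(y)^*\eta_t(\hat y)=\pi(y^*\hat y).
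\]
\item $t\mapsto\eta_t(x_t)$ is strongly continuous for every continuous section $x$.
\item There is a strongly continuous $E$--semigroup $\Theta$ on $\pi(\cB)'$ such that $\Theta_t(\U)$ is the projection onto $[\eta_t(E_t)K]$ and $\Theta_t(a)\eta_t(x)=\eta_t(x)a$.
\end{enumerate}
If all $H_t$ are separable, then so is $K$.
\end{lem}

\begin{proof}
Let $\cF$ be the space of continuous fields with compact support, and let $K$ be its closure in $L^2(\R_+,H)$. Continuous fields take their values in $[H_r\colon r\text{ rational}]$, which gives the last assertion. The space $K$ is invariant under multiplication by bounded continuous functions, hence under $L^\infty(\R_+)$. Let $Q_t$ be multiplication by the indicator function of $[t,\infty)$.

For $x\in E_t$ and $k\in\cF$ put
\[
(\eta_t(x)k)_r=\begin{cases}x\cdot k_{r-t}&r\ge t,\\0&r<t.\end{cases}
\]
By (C1) and Lemma \ref{fields}(2), this field is continuous on $[t,\infty)$. Multiplying it by continuous cut-off functions that vanish on $[0,t]$, we see that it lies in $Q_tK$. By \eqref{dot} and associativity, $\eta_t(x)$ extends to $K$ and satisfies the identities in (1).

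We have $(\pi(b)k)_r=\rho_r(b)k_r$. Normality follows from Dini's theorem, as in Section \ref{secSEC}. If $\pi(b)=0$, then continuity at $r=0$ gives $bk_0=0$ for all $k\in\cF$, so $b=0$. Property (2) follows from Lemma \ref{fields}(2) and dominated convergence.

Next we show $[\eta_t(E_t)K]=Q_tK$. Let $k\in\cF$, $r_0\ge t$ and $\ve>0$. The set $E_t\cdot H_{r_0-t}$ is total in $H_{r_0}$. So some $f$ in the linear span of $\eta_t(E_t)\cF$ satisfies $\|f_r-k_r\|<\ve$ for all $r\ge t$ near $r_0$. This span is invariant under multiplication by continuous functions. By a partition of unity, $Q_tk$ is a uniform limit of elements of the span with supports in a fixed bounded interval. This proves the equality.

By (1), $w_t\colon x\odot k\mapsto\eta_t(x)k$ defines a left linear isometry $E_t\odot K\to K$. The maps $\Theta_t(a)=w_t(\id\odot a)w_t^*$ are normal endomorphisms of $\pi(\cB)'$. They satisfy, and are determined by, the two relations in (3). Since $\eta$ is multiplicative and $E_s\odot E_t\odot K\cong E_{s+t}\odot K$, they form a semigroup.

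It remains to prove continuity at a point $s$. For a continuous section $x$,
\[
(\Theta_t(a)-\Theta_s(a))\eta_s(x_s)k
=\Theta_t(a)(\eta_s(x_s)-\eta_t(x_t))k+(\eta_t(x_t)-\eta_s(x_s))ak ,
\]
which tends to $0$ as $t\to s$. This gives convergence on $Q_sK$. For $k\perp Q_sK$ we have $\Theta_s(a)k=0$ and $\|\Theta_t(a)k\|\le\|a\|\,\|Q_tk\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{commutant}]
Properties (1)--(3) of Lemma \ref{regular} pass to multiples. So we may assume there is an isometry $\xi\colon G\to K$ with $\pi(b)\xi=\xi b$. Then
\begin{equation}\label{Wdef}
W_t(xg)=\eta_t(x)\xi g\qquad(x\in E_t,\ g\in G)
\end{equation}
defines isometries $W_t\colon H_t\to K$ with $\pi(b)W_t=W_t\rho_t(b)$. (These are modelled on the maps $\Upsilon_t$ of \cite[Section 4]{Ske23}.) Lemma \ref{fields}(1) applies to them, by Lemma \ref{regular}(2). The range of the projection $\Theta_t(\xi\xi^*)$ is $[\eta_t(E_t)\xi G]$, so
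\[
W_tW_t^*=\Theta_t(\xi\xi^*).
\]

Given $x'\in E'_s$, put $x'_t=W_t^*W_sx'\in E'_t$. Then $x'_s=x'$, and $W_tx'_tg=\Theta_t(\xi\xi^*)W_sx'g$ is continuous in $t$. By Lemma \ref{fields}(1), the section is continuous. This is (C1) for $E'^\odot$.

Let $(x'_t)$ be any continuous section of $E'^\odot$. By \eqref{flip} and Lemma \ref{fields}(2), the map $(t,s)\mapsto x'_t\cdot h_s$ is continuous for elementary fields $h$. By local approximation it is continuous for all continuous fields. Taking $h_s=y'_sg$ for a continuous section $(y'_s)$ gives (C2) for $E'^\odot$.

The maps $x'\mapsto W_tx'$ embed all $E'_t$, isometrically and right linearly, into the von Neumann $\cB'$--module
\[
\widehat{E'}=\{X\in\sB(G,K)\colon\pi(b)X=Xb\ \ (b\in\cB)\}.
\]
By Lemma \ref{fields}(1), these embeddings give the same continuous sections. The proof of that lemma applies equally to maps $(s,t)\mapsto h_{s,t}\in H_{s+t}$, so (C2) is preserved as well. Thus $E'^\odot$ is strongly continuous in the sense of \cite{Ske16}. Applying what we have proved to $E'^\odot$ gives the same for its commutant $E^\odot$.
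\end{proof}

\begin{rem}
For faithful $E^\odot$ we recover the strongly continuous commutant of \cite[Definition 4.8]{Ske23}. Indeed, the proof uses only properties (1)--(3) of Lemma \ref{regular}, so we may take $\eta$ from a strongly continuous right dilation. Then $W_tE'_t=\Theta_t(\xi\xi^*)\widehat{E'}$ is the fibre used there. The products agree because
\[
\Theta_t(W_sx'\xi^*)W_t(yg)=\eta_t(y)W_sx'g=W_{s+t}(x'\cdot(yg))\qquad(x'\in E'_s,\ y\in E_t).
\]
\end{rem}

\begin{cor}\label{questions}
Let $E^\odot$ be strongly continuous in the sense of \cite[Section 6]{Ske23}.
\begin{enumerate}
\item $E'^\odot$ has enough strongly continuous sections and a strongly continuous product.
\item If $E^\odot$ is strongly full, it has a strongly continuous left dilation.
\item If $E^\odot$ is faithful, it has a strongly continuous right dilation.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is contained in Theorem \ref{commutant}. For strongly continuous product systems in the sense of \cite{Ske16}, parts (2) and (3) hold by \cite[Theorems 12.4 and B.31]{Ske16}; see also \cite[4.4 and 4.7]{Ske23}. Theorem \ref{commutant} reduces to that case.
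\end{proof}

\section{Cocycles: Proof of Theorem \ref{unique}}\label{uniqueSEC}

\begin{thm}\label{cocycle}
Let $\vt$ and $\sigma$ be strongly continuous $E$--semigroups on a von Neumann algebra $\cM$ with separable predual. Suppose $c_t\in\cM$ satisfy
\[
c_{s+t}=c_s\vt_s(c_t),\qquad c_t^*c_t=\vt_t(\U),\qquad c_t\vt_t(a)c_t^*=\sigma_t(a)\quad(a\in\cM).
\]
Then there is a one-parameter group of central unitaries $z_t$ with $\vt_s(z_t)=z_t\vt_s(\U)$ such that $t\mapsto z_tc_t$ is strongly continuous. The family $z_tc_t$ satisfies the same three identities.
\end{thm}

\begin{proof}
Represent $\cM$ on a separable space, and form $\Pi$ and $S_t$ for $\vt$ as in Section \ref{secSEC}. Let $L$ be the range of $\Pi(\U)$, and put $T_t=\Pi(c_t)S_t^*$. By \eqref{cov}, we have $T_t=\Pi(\U)T_t\Pi(\U)$ and $T_sT_t=T_{s+t}$. Also $c_0=\U$, since it is an idempotent isometry. For $f\in L$,
\[
\|T_tf\|=\|S_t^*f\|,\qquad\|T_t^*f\|=\|\Pi(\sigma_t(\U))f\| ,
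\]
and both tend to $\|f\|$ as $t\to0$. So Corollary \ref{contr} applies on $L$.

Suppose $t_n\to0$ and $T_{t_n}|L$ converges strongly to a unitary. Then $\Pi(c_{t_n})|L$ has the same limit. Since $\Pi$ is faithful and normal, the limit is $\Pi(z)|L$, where $c_{t_n}\to z$ strongly. Passing to the limit in $c_{t_n}\vt_{t_n}(a)=\sigma_{t_n}(a)c_{t_n}$ shows that $z$ is central.

Corollary \ref{contr} therefore gives a group of central unitaries $z_t$ such that $\Pi(z_t)$ commutes with all $T_s$ and $\Pi(z_t)T_t$ is strongly continuous. Hence $\Pi(z_tc_t)=\Pi(z_t)T_tS_t$ is strongly continuous, and so is $z_tc_t$. Multiplying $\Pi(z_t)T_s=T_s\Pi(z_t)$ on the right by $S_s$ gives $z_tc_s=c_s\vt_s(z_t)$. Multiplying this on the left by $c_s^*$ gives $z_t\vt_s(\U)=\vt_s(z_t)$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Apply Lemma \ref{regular} to $E^\odot$ and to $F^\odot$. Both spaces obtained are separable, and so is $G=E_0\odot G$. After passing to countably infinite multiples, we may assume that $\eta^E$ and $\eta^F$ act on the same $K$ with the same $\pi$, and that an isometry $\xi$ as in \eqref{Wdef} exists. Define partial isometries $c_t$, with initial projections $\Theta^E_t(\U)$, by
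\[
c_t\,\eta^E_t(x)k=\eta^F_t(u_tx)k .
\]
They lie in $\cM=\pi(\cB)'$ because $u_t$ is left linear, and $c_t\Theta^E_t(a)c_t^*=\Theta^F_t(a)$. Moreover,
\[
c_s\Theta^E_s(c_t)\,\eta^E_s(x)\eta^E_t(y)k=\eta^F_s(u_sx)\eta^F_t(u_ty)k=c_{s+t}\,\eta^E_{s+t}(xy)k .
\]
Both operators vanish on the kernel of $\Theta^E_{s+t}(\U)$, so $c_{s+t}=c_s\Theta^E_s(c_t)$.

The center of $\cM$ is $\pi(\cB\cap\cB')$. So Theorem \ref{cocycle} gives a group of unitaries $z_t\in\cB\cap\cB'$ such that $\pi(z_t)c_t$ is strongly continuous and $\Theta^E_s(\pi(z_t))=\pi(z_t)\Theta^E_s(\U)$. Multiplying the last identity on the right by $\eta^E_s(x)$ gives $xz_t=z_tx$ for $x\in E_s$. Therefore $\tilde u_t(x)=u_t(z_tx)$ defines an isomorphism of product systems.

For a continuous section $(x_t)$ of $E^\odot$, the function
\[
W^F_t\bigl((\tilde u_tx_t)g\bigr)=\pi(z_t)c_t\,\eta^E_t(x_t)\xi g
\]
is continuous. By Lemma \ref{fields}(1) for $F^\odot$, the section $(\tilde u_tx_t)$ is continuous. Now apply Lemma \ref{fields}(1) for $E^\odot$ to the isometries $xg\mapsto(\tilde u_tx)g$. It shows that the inverse of $\tilde u$ also preserves continuous sections.
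\end{proof}

\section{Examples}

The first example shows that the separability hypotheses cannot be omitted.

\begin{ex}\label{weyl}
We use the tracial representation of the Weyl relations. On $G=\ell^2(\R^2)$, with orthonormal basis $\delta_{x,y}$, define unitary groups by
\[
U_t\delta_{x,y}=\delta_{x+t,y},\qquad Y_r\delta_{x,y}=e^{-irx}\delta_{x,y+r}.
\]
Then $U_tY_r=e^{itr}Y_rU_t$. Let $\cB$ be the von Neumann algebra they generate. The vector $\Omega=\delta_{0,0}$ satisfies $U_xY_y\Omega=\delta_{x,y}$. It is a cyclic trace vector, hence separating.

Under $b\mapsto b\Omega$, the automorphisms $\Ad U_t$ and $\Ad Y_r$ of $\cB$ become multiplication by $e^{ity}$ and $e^{-irx}$. So a central $b$ has $b\Omega\in\mathbb C\Omega$, and $\cB$ is a $\mathrm{II}_1$ factor in standard form. The same description shows that $\vt_t=\Ad U_{-t}|\cB$ is strongly continuous.

The group $\Ad U_t$ pairs $\vt$ with $\vt'=\id$. If $\Ad V_t$ is another pairing, then for $t\ge0$ the unitary $V_tU_t^*$ commutes with $\cB'$ and with $\cB$, so it is a scalar. Thus the pairing is unique. It is not strongly continuous, because $U_t\Omega\perp\Omega$ for $t\ne0$. So (2)--(4) of Theorem \ref{main} hold, while (1) and (5) fail.

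Likewise, $U_{-t}$ is a cocycle from $\id$ to $\vt$, and $x\mapsto U_tx$ is an isomorphism from the product system of $\vt$ onto the trivial one. Any other such cocycle or isomorphism differs from these by scalars, so none is continuous. Hence Theorems \ref{cocycle} and \ref{unique} also fail without separability.
\end{ex}

\begin{ex}
The last assertion of Theorem \ref{main} holds only for factors. Let $p\ne0,\U$ be a central projection, and let $\chi$ be a discontinuous character of $\R$. Then $U_t=p+\chi(t)(\U-p)$ implements a discontinuous pairing of the identity semigroups on $\cB$ and $\cB'$.
\end{ex}

The first question in \cite[Section 6]{Ske23} can also be read as asking whether (C1) alone passes to the commutant when $\rho_t$ and $\rho'_t$ are pointwise strongly continuous. In that reading the answer is negative.

\begin{ex}\label{noprod}
On $\sB(\ell^2)$ consider the state $\omega(a)=\sum_{j\ge1}2^{-j}\langle e_j,ae_j\rangle$. Let $v$ be the self-adjoint unitary that exchanges $e_j$ and $e_{2j}$ for odd $j$ and fixes the other basis vectors. Then $\omega\circ\Ad v$ is not dominated by any multiple of $\omega$.

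Let $\cB=\bigotimes_{n\ge1}(\sB(\ell^2),\omega)$ act on its GNS space $G$, with cyclic and separating vector $\Omega$. Write $a^{(n)}$ for $a$ in the $n$th tensor factor. If $1/t=n+\tau$ with an integer $n\ge1$ and $0\le\tau<1$, put
\[
v_t=\tfrac12(\U+v^{(n)})+\tfrac12e^{2\pi i\tau}(\U-v^{(n)}).
\]
Put $v_t=\U$ for $t=0$ and $t>1$. Take $H_t=G$, $\rho_t=\Ad v_t$ and $\rho'_t=\id$. Then $E_t=\cB$, so the constant sections give (C1). The maps $b\mapsto v_tb$ are isomorphisms from the trivial correspondence onto $E_t$. We use them to transport the trivial product to $E^\odot$.

The family $v_t$ is norm continuous for $t>0$. We check continuity of $\rho_t$ at $0$. Let $\ve>0$. Approximating within one tensor factor, we find $b'_n\in\cB'$, of norm independent of $n$, with $\|v^{(n)}\Omega-b'_n\Omega\|\le\ve$. So there is a constant $C_\ve$ with
\[
\|\rho_t(b)\Omega\|=\|bv_t^*\Omega\|\le\ve\|b\|+C_\ve\|b\Omega\|\qquad(t\ge0,\ b\in\cB).
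\]
If $b_0$ lies in finitely many tensor factors and $\|b_0\|\le\|b\|$, then for small $t$ we have $\rho_t(b_0)=b_0$, and therefore
\[
\|(\rho_t(b)-b)\Omega\|\le2\ve\|b\|+(C_\ve+1)\|(b-b_0)\Omega\| .
\]
By Kaplansky's density theorem, $\rho_t(b)\Omega\to b\Omega$. Since $\Omega$ is separating, $\rho_t(b)\to b$ strongly.

Suppose $E'^\odot$ had a continuous section with $x'_0=\U$, bounded by $C$ on $[0,1]$. For $1/t_n=n+\frac12$ we have $v_{t_n}=v^{(n)}$, and so
\[
\omega(va^*av)^{1/2}=\|\rho_{t_n}(a^{(n)})\Omega\|\le C\,\omega(a^*a)^{1/2}+\|a\|\,\|\Omega-x'_{t_n}\Omega\| .
\]
Letting $n\to\infty$ gives $\omega\circ\Ad v\le C^2\omega$, a contradiction. Hence $E'^\odot$ does not satisfy (C1).
\end{ex}

\end{document}
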